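# The Diversity-Multiplexing Tradeoff of Half-Duplex Relay Networks Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diversity-multiplexing tradeoff (DMT) of half-duplex relay networks with channel state information only at the receivers (CSIR) is known for several special topologies. Its characterization for general networks is a long-standing open problem. We show that no effective characterization exists. Given a polynomial with integer coefficients, we construct an acyclic network with one source, one destination, single-antenna nodes and independent Rayleigh fading links, whose optimal diversity gain reveals whether the polynomial has an integer zero. Hence no algorithm approximates the DMT to within any additive constant, and every algorithmically generated family of converse bounds is arbitrarily loose on some network.

The obstruction requires both the half-duplex constraint and the lack of global channel knowledge. When either is removed, we show that the DMT can be computed to any desired accuracy.

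## I. Introduction

The DMT [1] describes how fast the error probability over a slowly fading channel can decay when the rate grows with the SNR. With full-duplex relays, quantize-map-and-forward (QMF) relaying [2] reduces the DMT to an outage exponent of the cutset bound. Half-duplex relays must also decide when to listen and when to transmit. Under CSIR, each relay makes this decision with a different partial view of the network.

The resulting tradeoff is understood in several cases:

- A fixed schedule attains the full-duplex performance for a single relay with identically fading links [3], and for certain parallel-path and layered networks [4].
- Dynamic decode-and-forward is optimal on the two-hop line [5]. The multiple-antenna relay channel has been solved when the schedule may depend on global channel state information (CSI) [6].
- Kolte and Özgür [7], and later Kolte, Özgür and Diggavi [8], gave each link its own SNR exponent, following [9]. They introduced a min-max-min upper bound that accounts for CSIR. With it they solved the relay channel with equally strong relay links, and a network of two parallel relays in which QMF needs a dynamic schedule.

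Both [7] and [8] point to the DMT of general half-duplex networks as the open problem behind their work. In the cases above, the answer is the value of a finite-dimensional optimization over fading exponents and listening times. One might expect a larger optimization of this kind to handle any network. We prove that no algorithm can.

### A. Main Results

We use the channel model of [7] on an arbitrary acyclic graph and show that:

- with full-duplex relays, or with half-duplex relays and global CSI, the DMT can be computed to any accuracy (Theorem 1);
- with half-duplex relays and CSIR, no algorithm approximates the DMT to within any fixed additive error (Theorem 2, our main result);
- any algorithm that lists valid upper bounds on the DMT under CSIR misses the true value by arbitrarily large amounts, even if it runs forever (Corollary 1).

The mechanism behind Theorem 2 is as follows. A dominant outage event makes a channel matrix nearly singular. This imposes an algebraic relation on gains known to different relays, and the rate survives only if the modes of these relays satisfy a joint constraint. Scheduling thus becomes a cooperative game with real-valued questions. We design a game that can be won with high probability only if a given Diophantine equation is solvable, which is undecidable [10].

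The closest hardness results that we know concern other problems. Li [11] showed that solvability of general network coding instances is undecidable. Leditzky et al. [12] embedded finite nonlocal games in multiple access channels to prove NP-hardness. Our result concerns a single Gaussian unicast flow, and a quantity that is insensitive to constant gaps in capacity. From the theory of probabilistically checkable proofs we borrow the linearity test [13], its Fourier analysis [14], and the idea of encoding a long value as a linear function [15]. We also use the familiar view of the carry in addition as a cocycle [16].

Our networks are large and specially built, and their links have unequal exponents. We do not settle the case in which all exponents are equal.

## II. System Model

A network is a finite directed acyclic graph $(V,E)$ with a source $S$, a destination $D$ and a rational exponent $a_e>0$ on each link. All nodes have one antenna. At each time a relay either listens or transmits, while $S$ always transmits and $D$ always listens. A transmitting node receives nothing. A listening node $v$ receives
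$$Y_v=\sum_u h_{uv}X_u+Z_v,\qquad h_e=\rho^{a_e/2}g_e,$$
where the sum is over its transmitting in-neighbors. The noise samples and the gains $g=(g_e)$ are i.i.d. $\mathcal{CN}(0,1)$, and $g$ is constant over the codeword. For every $g$, the expected average power of each node is at most 1.

Under CSIR, the mode and the input of a relay are arbitrary measurable functions of its past observations and its incoming gains. Schedules may therefore depend on the data, and nodes may forward CSI over the channel. The decoder knows its own incoming gains. The DMT $d(r)$ is the supremum of
$$\liminf_{\rho\to\infty}\frac{-\log P_e}{\log\rho}$$
over families of codes with $R/\log\rho\to r$. Our upper bounds allow any block length, and our codes have block lengths independent of $\rho$.

A cut is a set $\Omega\subset V$ that contains $S$ but not $D$. For a vector $s$ of modes, let $H$ be the matrix of coefficients $h_e$ from the transmitting nodes in $\Omega$ to the listening nodes outside $\Omega$. The *value* of the cut is
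$$\operatorname{val}(\Omega,s,g)=\frac{\log\det(I+HH^*)}{\log\rho}.$$
By the Cauchy–Binet formula, $\det(I+HH^*)$ is the sum of the squared moduli of all square minors of $H$, with the empty minor counted as 1. We use this fact repeatedly to estimate values.

## III. Full-Duplex Relays and Global CSI

### A. Bounds for a Given Schedule

The next two lemmas are versions of the half-duplex cutset bound [17] and of QMF [2]. We prove them in the forms that we need. Both also apply to full-duplex networks, which have a single mode vector with all links active.

**Lemma 1.** Let $P_e(g)$ be the error probability of a code of rate $R$ given $g$, and let $s$ be its mode vector at a uniformly random time. Even if all nodes know $g$, every cut satisfies
$$(1-P_e(g))\frac{R}{\log\rho}\le \mathbb E[\operatorname{val}(\Omega,s,g)\mid g]+o(1),$$
uniformly in $g$ and in the code.

*Proof of Lemma 1:* Fix $g$, let $t$ be the random time, and regard $(X_v,s_v)$ as the input of node $v$. Fano's inequality and the cutset argument give
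$$\begin{aligned}(1-P_e(g))R&\le 1+I(X_\Omega,s_\Omega;Y_{\Omega^c}\mid X_{\Omega^c},s_{\Omega^c},t)\\&\le 1+|V|+I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c},s,t).\end{aligned}$$
Let $P_{s,t}$ be the total input power given $(s,t)$. For that pair, the last mutual information is at most $\log\det(I+HH^*)+|V|\log(1+P_{s,t})$. Since $\mathbb EP_{s,t}\le|V|$, Jensen's inequality completes the proof. ∎

**Lemma 2.** Fix $r,\delta,N>0$ and a frame length $n$. For every large enough fixed $B$, there is a random code of rate $r\log\rho$ over $B$ frames, drawn independently of $g$, with the following property. Suppose that:

- the relays follow a schedule $s_1,\dots,s_n$ in each frame;
- $D$ knows this schedule and knows every $h_e$ to within 1;
- $\frac1n\sum_t\operatorname{val}(\Omega,s_t,g)\ge r+\delta$ for every cut.

Then the error probability is $O(\rho^{-N})$, uniformly in $g$ and in the schedule. A relay needs to know only its own modes.

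*Proof of Lemma 2:* Nodes round their received samples to Gaussian integers. In frame $b$, the source sends a codeword indexed by $b$ and the message. Each relay sends a codeword indexed by $b$ and its rounded samples from all earlier frames. All code symbols are independent and uniform on the unit disc.

A *trajectory* consists of a message and rounded samples for all nodes. Call it *plausible* if each sample is within $2\ln\rho$ of the noiseless value computed from the trajectory's codewords and the coefficients known to $D$. The true trajectory is plausible except with probability smaller than any power of $1/\rho$. The decoder looks for a plausible trajectory that agrees with its own samples. A plausible partial trajectory has at most $\rho^{o(1)}$ plausible extensions by one frame.

Consider a candidate with a wrong message. Let $\Omega_b$ consist of $S$ and the relays whose samples before frame $b$ differ from the true ones. These cuts increase with $b$, so $\Omega_{b+1}=\Omega_b$ for at least $B-|V|$ frames.

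In such a frame, the nodes outside $\Omega_b$ send the same codewords and record the same samples in both trajectories. The inputs $X,X'$ of $\Omega_b$ in the two trajectories are independent. If both trajectories are plausible, then $\|H(X-X')\|_2=O(\ln\rho)$ in every slot. Passing to singular vectors shows that this has probability at most $\rho^{o(1)}/\det(I+HH^*)$ per slot.

The codebooks of different frames are independent, and the number of sequences $(\Omega_b)$ is bounded. The expected number of wrong candidates that survive together with the true one is therefore at most
$$\rho^{\,nBr-n(B-|V|)(r+\delta)+o(1)}.$$
This is $O(\rho^{-N})$ for large $B$. ∎

### B. Computing the DMT

In this subsection the destination knows all gains, as is customary for QMF.

**Theorem 1.** There is an algorithm that, given a network and a rational $r>0$, computes $d(r)$ to any prescribed accuracy if the relays are full-duplex, or if they are half-duplex and know $g$.

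*Proof of Theorem 1:* Fix a rational $\delta\in(0,r/2)$ and let $A=1+\max_e a_e$. Let $\mathcal B=[-1,1]^{2|E|}$, viewed as a set of gain vectors. Define
$$\psi(g)=\max_{s_1,\dots,s_n}\ \min_\Omega\ \frac1n\sum_t\operatorname{val}(\Omega,s_t,g).$$
For large $\rho$, all values on $\mathcal B$ are at most $A|V|$. We can thus compute an $n$ such that allowing arbitrary distributions over mode vectors raises $\psi$ by at most $\delta$ on $\mathcal B$. For rational $x>0$, let $v(x)$ be the volume of $\{g\in\mathcal B:\psi(g)\le x\}$. For large $\rho$ this set contains every $g$ with $\max|h_e|\le1$, so $v(x)\ge\rho^{-A|E|}$.

We first compute $\hat d(x)=-\lim\log v(x)/\log\rho$. The condition $\psi(g)\le x$ is semialgebraic in $(g,\rho)$ over the rationals. For a bounded semialgebraic function $f\ge0$ and one real coordinate $z$ of $g$, put
$$\mathcal If=\sup_{t>0}\ t\cdot\operatorname{length}\{z\in[-1,1]:f\ge t\}.$$
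Cylindrical decomposition and quantifier elimination, both effective [18], express $\mathcal If$ as a semialgebraic function of the remaining variables. Integrating the lengths over $t$ gives, for every fixed $N$,
$$\mathcal If\le\int_{-1}^1 f\,dz\le 2\rho^{-N}+O(\ln\rho)\,\mathcal If.$$
Start from the indicator of $\psi\le x$ and apply $\mathcal I$ to each coordinate in turn. The result is a semialgebraic function of $\rho$ within a factor $\rho^{o(1)}$ of $v(x)$. Such a function is asymptotic to a constant times a power of $\rho$. Quantifier elimination compares it at infinity with any rational power. So $\hat d(x)$ exists and can be found by bisection.

Next, the Gaussian density is bounded above, and it is bounded below on $\mathcal B$. Also, $g\in(\ln\rho)\mathcal B$ except with probability smaller than any power of $1/\rho$, and shrinking $g$ does not increase $\psi$. Lemma 2 therefore gives the first inequality in
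$$\hat d(r+\delta)\le d(r)\le\hat d(r-2\delta).\tag{1}$$
The second follows from Lemma 1, which keeps $P_e(g)$ away from zero when $g\in\mathcal B$ and $\psi(g)\le r-2\delta$.

Finally, for $0<\eta<A$, multiplying $g\in\mathcal B$ by $\rho^{-\eta/2}$ multiplies volumes by $\rho^{-\eta|E|}$. It reduces $\psi$ to at most $(1-\eta/A)\psi+o(1)$, because $(\alpha-\eta)^+\le(1-\eta/A)\alpha^+$ for the exponent $\alpha\le A$ of each squared singular value. Hence $\hat d(x)\le\hat d(x')+A|E|(1-x/x')$ for $x<x'$. The two sides of (1) thus differ by at most $3A|E|\delta/r$. ∎

## IV. A Game That Encodes Diophantine Equations

For real $t$, let $\{t\}$ be its fractional part, $[t]$ the nearest integer (with ties rounded down), and $\|t\|=|t-[t]|$. Write $\mathbf e(t)=\exp(2\pi\mathrm it)$. For any triple of numbers or vectors, write
$$\partial z=z_1+z_2-z_3 .$$

### A. The Game

A *bilinear system* is a finite set $\mathcal M$ of integer matrices with rows and columns indexed by $0,\dots,m$, where $m\ge1$, and with even entries in column 0. A *solution* is a pair
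$$p\in\{1\}\times\mathbb Z^m,\qquad q\in(\tfrac12+\mathbb Z)\times\mathbb Z^m$$
with $p^TMq=0$ for all $M\in\mathcal M$. Note that $Mq$ is always an integer vector.

Every Diophantine equation can be put in this form. After introducing variables for intermediate products, it becomes a list of equations $p^TUp=0$ with integer matrices $U$ and $p_0=1$. Let $\tilde q=(2q_0,q_1,\dots,q_m)$, and impose $p^TU\tilde q=0$ for each $U$ and $p_l\tilde q_0=p_0\tilde q_l$ for each $l$. The latter equations make $\tilde q$ a nonzero multiple of $p$, and they allow $\tilde q=p$. So the system is solvable exactly when the original equation is.

Given $\mathcal M$, set
$$\Gamma=m+\max_M\sum_{l,l'}|M_{ll'}|,\qquad\tau=10^{-7}\Gamma^{-2},\qquad K=10\Gamma/\tau,$$
and let $\mathcal K=\{0,1/K,\dots,1-1/K\}$. The questions are real numbers $x_1,x_2,x_3,y_1,y_2,y_3$. There are fifteen players, indexed by $i,j\in\{1,2,3\}$:

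- $\mathsf A_i$ sees $x_i$ and answers $\alpha_i=(\alpha_i^1,\dots,\alpha_i^m)\in\mathcal K^m$;
- $\mathsf B_j$ sees $y_j$ and answers $\beta_j=(\beta_j^0,\dots,\beta_j^m)\in\mathcal K^{m+1}$;
- $\mathsf F_{ij}$ sees $(x_i,y_j)$ and answers $f_{ij}^M\in\mathcal K$ for each $M\in\mathcal M$.

For $\epsilon\in\{0,1\}$ we define the following checks, which depend only on the answers.

*Check $\mathsf X_\epsilon$.* With $\kappa=(\epsilon,[\partial\alpha^1],\dots,[\partial\alpha^m])^T$, require for all $l\ge1$ and all $M$ that
$$\|\partial\alpha^l\|\le\tau,\qquad \|f^M_{11}+f^M_{21}-f^M_{31}-\kappa^TM\beta_1\|\le\tau.$$

*Check $\mathsf Y_{\epsilon,i}$.* Require for all $l\ge1$ and all $M$ that
$$\|\partial\beta^0-\epsilon/2\|\le\tau,\qquad\|\partial\beta^l\|\le\tau,\qquad\|f^M_{i1}+f^M_{i2}-f^M_{i3}\|\le\tau.$$

No player involved in $\mathsf X_\epsilon$ sees $y_2$ or $y_3$, and no player involved in $\mathsf Y_{\epsilon,i}$ sees $x_{i'}$ for $i'\ne i$. Since $|\kappa_l|\le2$, the integer vector $\kappa^TM$ has $\ell_1$ norm at most $2\Gamma$.

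### B. A Strategy for Solvable Systems

**Lemma 3.** If $\mathcal M$ is solvable, there are a strategy for all real questions and a constant $c_0>0$ such that:

- $\mathsf X_\epsilon$ is passed whenever $|\partial x-\epsilon|\le c_0$;
- $\mathsf Y_{\epsilon,i}$ is passed whenever $|\partial y-\epsilon|(1+|x_i|)\le c_0$.

*Proof of Lemma 3:* Let $(p,q)$ be a solution. Put $u(x)=(0,\lfloor p_1x\rfloor,\dots,\lfloor p_mx\rfloor)^T$ and $k^M(x)=-u(x)^TMq$, an integer of size $O(1+|x|)$. The players answer
$$\alpha_i^l=\{p_lx_i\},\qquad\beta_j^l=\{q_ly_j\},\qquad f_{ij}^M=\{k^M(x_i)y_j\},$$
rounded down to $\mathcal K$. Rounding contributes at most $(3+2\Gamma)/K\le\tau/2$ to each checked expression.

If $\partial x$ is close enough to $\epsilon$, then $\partial\alpha^l$ is within $\tau$ of the integer $p_l\epsilon-\partial\lfloor p_lx\rfloor$. Thus $\kappa=\epsilon p-\partial u(x)$. Since $p^TMq=0$, we get $\kappa^TMq=\partial k^M(x)$. Multiplying by $y_1$ shows that $\mathsf X_\epsilon$ is passed.

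Before rounding, the expressions in $\mathsf Y_{\epsilon,i}$ equal $q_l(\partial y-\epsilon)$ for $0\le l\le m$ and $k^M(x_i)(\partial y-\epsilon)$, modulo 1. This gives the second claim. ∎

### C. Upper Bound for Unsolvable Systems

We first record the linearity test of [13], [14] for the circle.

**Lemma 4.** Let $f_1,f_2,f_3:\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ be measurable, and let $x,x'$ be independent and uniform. Suppose that
$$\mathbb E\|f_1(x)+f_2(x')-f_3(x+x')\|\le\eta\le1 .$$
Let $k$ be the index of a largest Fourier coefficient of $\mathbf e(f_1)$. Then there are real numbers $o_1,o_2,o_3$ with $\partial o=0$ and $\mathbb E\|f_i(x)-kx-o_i\|\le4\sqrt\eta$ for each $i$.

*Proof of Lemma 4:* Let $F_i=\mathbf e(f_i)$. By Parseval's identity and the Cauchy–Schwarz inequality,
$$\Big|\mathbb E\,F_1(x)F_2(x')\overline{F_3(x+x')}\Big|=\Big|\sum_n\hat F_1(n)\hat F_2(n)\overline{\hat F_3(n)}\Big|\le\max_n|\hat F_1(n)|.\tag{2}$$
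We have $4\|t\|\le|\mathbf e(t)-1|\le2\pi\|t\|$. So $|\hat F_1(k)|\ge1-2\pi\eta$, and $\mathbb E|F_1(x)-\mathbf e(kx+o_1)|^2\le4\pi\eta$ for some $o_1$. This gives mean error at most $\sqrt\eta$ for $f_1$. Fixing a value of $x'$ at which the hypothesis holds conditionally gives an $o_3$ with mean error at most $\sqrt\eta+\eta$. The hypothesis then gives mean error at most $2\sqrt\eta+2\eta$ for $o_2=o_3-o_1$. ∎

In the *random game*, $x_1,x_2,y_1,y_2$ are independent and uniform on $[0,1)$, with $x_3=\{x_1+x_2\}$ and $y_3=\{y_1+y_2\}$. The carries $\partial x$ and $\partial y$ are then fair bits. The players lose if $\mathsf X_{\partial x}$ or one of the three checks $\mathsf Y_{\partial y,i}$ fails.

**Lemma 5.** If a measurable strategy loses the random game with probability at most $\tau$, then $\mathcal M$ is solvable.

The threshold $\tau$ does not depend on the size of the solution. This is what will rule out approximation of the DMT.

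*Proof of Lemma 5:* Every checked distance has mean at most $\eta=2\tau$.

*Extracting $p$.* Apply Lemma 4 to $(\alpha_1^l,\alpha_2^l,\alpha_3^l)$ to obtain an integer $p_l$ and offsets $o_i^l$. Put $p_0=1$. For $x\in[0,1)$, define integer vectors $u_i(x)$ by
$$u_i^0(x)=0,\qquad u_i^l(x)=[p_lx+o_i^l-\alpha_i^l(x)].$$
By Markov's inequality, the $3m$ rounding errors at the questions $x_i$ are all below $1/6$, except with probability $72m\sqrt\eta$. When they are,
$$\kappa=(\partial x)\,p-\partial u,\tag{3}$$
where $\partial u=u_1(x_1)+u_2(x_2)-u_3(x_3)$.

*Extracting $q$.* Apply Lemma 4 to the functions $\beta_j^l$ for $l\ge1$, and to the functions $\beta_j^0(y)-y/2$ on $[0,1)$. This gives $q\in(\frac12+\mathbb Z)\times\mathbb Z^m$ such that each $\beta_1^l(y)$ equals $q_ly$ plus a constant modulo 1, with mean error at most $4\sqrt\eta$.

*An exact identity.* Fix $M$. For each $i$ and $x$, apply Lemma 4 to the three functions $f^M_{ij}(x,\cdot)$. Breaking ties in a fixed order gives a measurable integer function $k_i(x)$. Modulo 1, $f_{i1}^M(x,y)$ equals $k_i(x)y$ plus a term independent of $y$. By Jensen's inequality, the mean error is at most $4\sqrt\eta$.

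Substitute these approximations into the last condition of $\mathsf X_{\partial x}$. It follows that $(\partial k-\kappa^TMq)y_1$ is within mean distance $(13+8\Gamma)\sqrt\eta$, modulo 1, of a term independent of $y_1$. The coefficient is an integer that depends only on $(x_1,x_2)$. Wherever it is nonzero, the mean distance over $y_1$ is $1/4$. Hence
$$\partial k=\kappa^TMq\tag{4}$$
except with probability $4(13+8\Gamma)\sqrt\eta$.

The two exceptional probabilities add up to at most $156\Gamma\sqrt\eta<0.1$. Put $c=p^TMq\in\mathbb Z$ and
$$\phi_i(x)=k_i(x)+u_i(x)^TMq-cx .$$
By (3) and (4), the equality of real numbers $\phi_1(x_1)+\phi_2(x_2)=\phi_3(x_3)$ holds with probability at least $0.9$.

*A winding argument.* For every real $t$, inequality (2) now shows that $\mathbf e(t\phi_1)$ has a Fourier coefficient of modulus at least $0.8$. By Parseval's identity, all its other coefficients have modulus at most $0.6$. By dominated convergence, $t\mapsto\mathbf e(t\phi_1)$ is continuous in $L^2$. The index of the large coefficient is therefore the same for all $t$. At $t=0$ it is $0$. At $t=1$ the function is $\mathbf e(-cx)$, so it is $-c$.

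Thus $p^TMq=0$. Since $p$ and $q$ do not depend on $M$, they solve the system. ∎

## V. Half-Duplex Networks with Local CSIR

**Theorem 2.** There is an algorithm that takes an integer polynomial $\Phi$ and a positive integer $G$, and outputs a half-duplex network with integer exponents together with positive integers $r,d_0$, such that under CSIR:

- $d(r)\ge d_0+G$ if $\Phi$ has an integer zero;
- $d(r)\le d_0$ if it has none.

Consequently, no algorithm approximates the DMT under CSIR to within any fixed additive error. The same holds if the destination knows all gains.

We construct the network first, and then prove the two bounds in Lemmas 6 and 7.

### A. The Network

Start from the game of a bilinear system $\mathcal M$. A *test* is a check together with a tuple of answers, one for each player involved, that violates it. Number the tests $1,\dots,J$ in four consecutive groups: those of $\mathsf X_0$, of $\mathsf X_1$, of the checks $\mathsf Y_{0,i}$, and of the checks $\mathsf Y_{1,i}$. Let the groups end at $J_1<J_2<J_3<J_4=J$.

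Let $n_0$ be the sum of the sizes of the fifteen answer sets. Put
$$\Lambda=Jn_0+1,\quad\theta=\frac{\tau}{8J\Lambda},\quad w=\frac\theta\Lambda,\quad\gamma=4\theta^2,\quad\sigma=\frac{\gamma}{800}.$$
For $1\le k\le J$, put
$$w_k=(J+1-k)w,\qquad W_k=(n_0-15)w_k+w\le\theta .$$
A link is *strong* if its exponent is $L=2+200|E|/\sigma$. There are three kinds of nodes:

- *hubs* $C_0=S,C_1,\dots,C_{J+1}=D$;
- *feeders*, each with a strong link from $S$;
- *collectors*, where a collector of *level* $k$ has a strong link to $C_{k+1}$.

The feeders, the collectors and all remaining links are as follows.

*1) The $x$-block.* It has four feeders $T_1,\dots,T_4$ and five collectors $P_1,P_2,P_3,Q_0,Q_1$, called *sensors*. Sensor $P_i$ hears $T_i$ and $T_{i+1}$. Each $Q_\epsilon$ hears $T_4$ and $T_1$. The two links into $Q_1$ have exponent 1, and the other eight have exponent 2. Sensor $Q_0$ has level $J_1$, and the other four have level $J_2$.

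*2) The $y$-block.* This is a second copy, with levels $J_3,J_4$ in place of $J_1,J_2$. In addition, each of its four feeders has links of exponent 2 to two collectors of its own, of level $J_2$. We call these collectors *shields*.

*3) Inputs of the players.* Each player has one feeder, and one *answer relay* for each possible answer. Answer relays are collectors of level 0, and they hear their player's feeder with exponent 3. If the player sees $x_i$, each of its answer relays also has strong links from $P_i,Q_0,Q_1$ of the $x$-block. If it sees $y_j$, they have strong links from $P_j,Q_0,Q_1$ of the $y$-block. A player will give an answer by letting the corresponding relay listen.

*4) Outputs of the players.* For each test $k$, each answer relay has a link of exponent $w_k$ to a private collector of level $k$. One further collector $R_k$ of level $k$ hears, with exponent $w_k+w$, exactly the answer relays in the tuple of test $k$.

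*5) The backbone.* Hub $C_0$ has a link of exponent $b_0$ to one new collector of level 0. For $1\le k\le J$, hub $C_k$ has links of exponent $b_k$ to two new collectors of level $k$.

This graph is acyclic. For $0\le k\le J$, let $\Omega_k$ consist of $C_0,\dots,C_k$, all feeders, and all collectors of level less than $k$. No strong link leaves $\Omega_k$. For any cut that no strong link leaves, the matrix $H$ is block diagonal over the five parts, so their values add. We assign the following nominal values to the parts of $\Omega_k$.

| Part | Nominal value |
|---|---|
| $x$-block | 8 for $k\le J_1$; 7 for $J_1<k\le J_2$; 0 otherwise |
| $y$-block | 8 for $k\le J_3$; 7 otherwise |
| Inputs | 45 for $k=0$; 0 otherwise |
| Outputs | 0 for $k=0$; $W_k$ otherwise |
| Backbone | $b_k$ |

Choose $b_k$ so that the total is 200 for every $k$. Then $b_k\ge139$. The multiplexing gain of interest is
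$$r_0=199-\gamma .$$

For each sensor, order its two links as in part 1 and divide the second gain $g_e$ by the first. Call this ratio $\xi_i$ for $P_i$ and $\zeta_\epsilon$ for $Q_\epsilon$. The $4\times4$ matrix of the gains $g_e$ into $P_1,P_2,P_3,Q_\epsilon$ has determinant
$$\Delta_\epsilon=\Pi_\epsilon\,(1-\xi_1\xi_2\xi_3\zeta_\epsilon),\tag{5}$$
where $\Pi_\epsilon$ is the product of the four first gains. The determinant *of a test* is $\Delta_\epsilon$ of the $x$-block if its check is $\mathsf X_\epsilon$, and $\Delta_\epsilon$ of the $y$-block if its check is $\mathsf Y_{\epsilon,i}$.

### B. QMF with a Dynamic Schedule

**Lemma 6.** If $\mathcal M$ is solvable, then $d(r_0)\ge1+\gamma/4$.

*Proof of Lemma 6:* In the $x$-block, define
$$\lambda=\ln|\zeta_0/\zeta_1|,\qquad x_1=\frac{\ln|\xi_1|}\lambda,\qquad x_2=\frac{\ln|\xi_2|}\lambda,\qquad x_3=-\frac{\ln|\xi_3\zeta_0|}\lambda .$$
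Then
$$\partial x-\epsilon=\lambda^{-1}\ln|\xi_1\xi_2\xi_3\zeta_\epsilon|.\tag{6}$$
Define $y_1,y_2,y_3$ in the same way from the $y$-block.

*The good event.* Let $\ell(z)=(-\log|z|^2/\log\rho)^+$. Let $\Sigma$ be the sum of $\ell(g_e)$ over all links that are not strong and do not end at a sensor. Let $\mu$ be the maximum of $\ell(g_e)$ over the links into sensors and of $\ell(\lambda)/2$ over the two blocks. Let $\mathcal G$ be the event that $\ell(g_e)\le3/2$ and $|g_e|\le\ln\rho$ for all $e$, and that each of the four determinants satisfies
$$\ell(\Delta)+\Sigma+\mu\le1+\gamma/4.\tag{7}$$

We claim that $\mathbb P(\mathcal G^c)\le\rho^{-1-\gamma/4+o(1)}$. The conditions on single gains fail with probability $O(\rho^{-3/2})$. For (7), by Markov's inequality it suffices to bound $\mathbb E\rho^{t(\ell(\Delta)+\Sigma+\mu)}$ uniformly in $\rho$, for each $t\in(0,1)$. We use
$$\rho^{t\ell(z)}\le1+|z|^{-2t},\qquad\mathbb E|ag_e+b|^{-2t}\le c_t|a|^{-2t}.$$
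The gains in $\Sigma$ are independent of each other and of the sensor gains, so they contribute a bounded factor. Bound $\rho^{t\mu}$ by a sum over the terms of the maximum.

- The determinant $\Delta$ is a difference of two products of disjoint sets of gains. Its moment $\mathbb E|\Delta|^{-2t}$ is thus uniformly bounded, even conditionally on all gains outside one product. For a term $\ell(g_e)$, use a product that does not contain $g_e$.
- Each $\lambda$ involves $\ln|\zeta_\epsilon|$ for a sensor that does not occur in $\Delta$. This variable has a bounded density. So the mean of $|\lambda|^{-t}$ over that sensor's gains is uniformly bounded, which handles a term $\ell(\lambda)/2$.

This proves the claim. Assume $\mathcal G$ from now on.

*The schedule.* In a preamble, all gains are quantized to accuracy $\rho^{-L}$ and forwarded downstream, one link at a time, over the links of exponent at least 2. Every node has a path to $D$ along these links, and on them $|h_e|\ge\rho^{1/4}$. Uncoded constellations of about $\rho^{1/10}$ points complete the preamble in a bounded number of slots, with error probability smaller than any power of $1/\rho$.

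The relays of each player compute its questions from the same quantized gains, and then its answer from Lemma 3. The destination can repeat these computations.

A fraction $\sigma$ of each frame is shared equally among the strong links, each being active in its share. The rest is the *main phase*. In it, the feeders and the hubs other than $D$ transmit, and all collectors other than the answer relays listen. All answer relays listen for a fraction $\theta$ of the main phase. For the remainder, the relay of each player's answer listens and its other relays transmit. All these fractions are rational, so a fixed frame length suffices.

*Reduction to the cuts $\Omega_k$.* We show that every cut $\Omega$ has average value at least $r_0+\gamma/4$. If a strong link leaves $\Omega$, it alone contributes more than 200. If there are two indices $k$ with $C_k\in\Omega$ and $C_{k+1}\notin\Omega$, and no strong link leaves $\Omega$, then two backbone hops contribute at least $2(139-3/2)(1-\sigma)>200$.

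Otherwise, for some $k$, the cut $\Omega$ is $\Omega_k$ with some collectors removed. Of these, only answer relays transmit in the main phase. Since $(1-\sigma)(199-\gamma/2)\ge r_0+\gamma/4$, it suffices to show that the average value over the main phase is at least $199-\gamma/2$.

We bound the value of each part below by one minor. In the backbone we take the best link. In the $y$-block, for $k\le J_2$, we take the better shield of each feeder. For $k=0$, we take $\Delta_0$ in the $x$-block and one listening relay for each player. The total is then at least $200-\ell(\Delta_0)-\Sigma$, which suffices by (7).

Now let $k\ge1$, and use the determinant $\Delta$ of test $k$ in its block. Let $\Sigma'$ be the part of $\Sigma$ from backbone and shield links. The better of two links loses at most half the sum of their fades. So the backbone and the two blocks contribute at least
$$200-W_k-\ell(\Delta)-\Sigma'/2.\tag{8}$$
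There are three cases.

- *Some answer relay is outside $\Omega$.* Its input link adds at least $\theta(3-3/2)\ge W_k$ on average. This suffices by (7).
- *We have $\ell(\Delta)<0.95$.* By (7), $W_k+\ell(\Delta)+\Sigma'/2\le\theta+0.475+(1+\gamma/4)/2<1$. So (8) alone suffices.
- *All answer relays are in $\Omega$, and $\ell(\Delta)\ge0.95$.* This is the case in which the game matters, and we treat it next.

Here (7) gives $\mu\le0.06$. By (5), $|1-\xi_1\xi_2\xi_3\zeta_\epsilon|\le\rho^{-0.355}$ in the block under test. By (6), the corresponding error $|\partial x-\epsilon|$ or $|\partial y-\epsilon|$ is at most $\rho^{-0.29}$, and all six questions have modulus at most $\rho^{0.07}$, for large $\rho$. These two bounds also hold for the quantized gains. By Lemma 3, the answers pass the check of test $k$, so they differ from its tuple.

Hence, during a fraction $1-\theta$ of the main phase, some relay heard by $R_k$ transmits. Match that relay to $R_k$, and match the other $n_0-16$ transmitting answer relays to their private collectors of level $k$. The resulting minor is triangular, so the outputs contribute at least $W_k-(\Sigma-\Sigma')$ at these times. Together with (8), the average value is at least
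$$200-\ell(\Delta)-\Sigma-\theta W_k\ge199-\gamma/4-\theta^2=199-\gamma/2.$$

Finally, apply Lemma 2 with rate $(r_0+\gamma/8)\log\rho$, $\delta=\gamma/8$ and $N=2$. Take $B$ large enough that the multiplexing gain is at least $r_0$ after counting the preamble. Averaging over $g$ and selecting one code gives $P_e\le\mathbb P(\mathcal G^c)+O(\rho^{-2})$. ∎

### C. Upper Bound on the DMT with Local CSIR

**Lemma 7.** If $d(r_0)>1$, then $\mathcal M$ is solvable. This holds even if $D$ knows all gains.

*Proof of Lemma 7:* Take codes with multiplexing gain $r_0$ and $\rho P_e\to0$. Call a distribution $\pi$ of $g$ *admissible* if its density with respect to the Rayleigh law is $O(\rho)$. For such a distribution $\mathbb E_\pi P_e(g)\to0$, so Lemma 1 gives
$$199-\gamma\le\mathbb E_\pi\operatorname{val}(\Omega_k,s,g)+o(1)\qquad\text{for all }k.\tag{9}$$
The event $\max|g_e|>\ln\rho$ contributes $o(1)$ to this mean. We may therefore assume $\max|g_e|\le\ln\rho$ when bounding values, and we omit $o(1)$ terms from those bounds.

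*Embedding the random game.* Draw the questions of the random game. For the $x$-block, independently draw:

- $z,\omega,\nu$ uniformly from the discs $|z|\le1$, $|\omega-1|\le\frac12$ and $|\nu|\le\rho^{-1/2}$;
- $\varphi_1,\varphi_2$ uniformly from $[0,2\pi)$;
- the first gain of each sensor uniformly from the annulus $1\le|g_e|\le2$.

Determine the second gains from the ratios
$$\zeta_\epsilon=e^{z-\epsilon\omega},\qquad\xi_1=e^{\omega x_1+\mathrm i\varphi_1},\qquad\xi_2=e^{\omega x_2+\mathrm i\varphi_2},\qquad\xi_3=e^{\nu-z-\omega x_3-\mathrm i\varphi_1-\mathrm i\varphi_2}.$$
This construction has three properties.

1. For $\epsilon=\partial x$ we have $\xi_1\xi_2\xi_3\zeta_\epsilon=e^\nu$, and so $|\Delta_\epsilon|^2=O(1/\rho)$.
2. The ten sensor gains have joint density $O(\rho)$. Indeed, $(\zeta_0,\zeta_1,\xi_1,\xi_2)$ has a bounded density, and $\nu$ gives $\xi_3$ a conditional density $O(\rho)$.
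3. For each $i$, the six gains into $P_i,Q_0,Q_1$ have a bounded density. Indeed, given $(z,\omega,\nu)$, the variable $\ln|\xi_i|$ is uniform on an interval of length at least $\frac12$, and the phase of $\xi_i$ is independent and uniform.

All these gains lie in a fixed compact set away from zero. The density bounds thus hold with respect to both Lebesgue measure and the Rayleigh law.

Generate the $y$-block independently in the same way, and draw all other gains from the Rayleigh law. Run the code and look at a uniformly random time. Define the answer of a player by its first listening answer relay, in a fixed order. If none listens, call the player *idle* and use a fixed default answer.

The mode of a relay depends on $g$ only through the gains into it and into its ancestors. The ancestors of an answer relay are $S$, some feeders, and the sensors linked to it. Each answer is therefore a function of that player's own questions and of shared variables independent of all questions. These variables are the auxiliary draws, the other gains, the message, the noise and the time. We have thus defined a randomized strategy for the game.

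*Admissible distributions.* For a test $k$ of $\mathsf X_\epsilon$, define $\pi_k$ by conditioning the construction on $\partial x=\epsilon$ and redrawing the gains into $P_2,P_3$ of the $y$-block from the Rayleigh law. For a test of $\mathsf Y_{\epsilon,i}$, condition on $\partial y=\epsilon$ and redraw the gains into $P_{i'}$, $i'\ne i$, of the $x$-block. By properties 2 and 3, $\pi_k$ is admissible.

Let $\mathcal E_k$ be the event that the players involved give the tuple of test $k$. The redrawing does not affect their answers. So the strategy loses with probability at most
$$\tfrac12\sum_{k=1}^J\mathbb P_{\pi_k}(\mathcal E_k).\tag{10}$$

*Players are rarely idle.* Fix $k$ and a player. Among the ancestors of its relays there is at most one sensor $P_i$ from each block. By property 3, the gains into its relays and their ancestors have a bounded density under $\pi_k$. Keep their law. Draw the gain of the backbone link out of $C_0$ conditionally on $|g_e|^2\le1/\rho$, and draw all remaining gains from the Rayleigh law. The resulting distribution is admissible, and the player is idle with the same probability as under $\pi_k$.

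In the cut $\Omega_0$, the backbone now has value at most $b_0-1$, and each block has value at most 8. Each player's feeder contributes at most 3, and it contributes nothing if that player is idle. By (9), our player is idle with probability at most $\gamma/3+o(1)$. The number $n_{\rm idle}$ of idle players therefore satisfies
$$\mathbb E_{\pi_k}n_{\rm idle}\le5\gamma+o(1).\tag{11}$$

*Forbidden tuples are rare.* Consider $\Omega_k$ under $\pi_k$. In the block under test, the only collectors outside $\Omega_k$ are sensors.

- If $\epsilon=0$, the minor with rows $P_1,P_2,P_3,Q_0$ has squared modulus $O(\rho^7)$, by property 1. So does every other minor, since it uses $Q_1$ or has at most three rows.
- If $\epsilon=1$, then $Q_0\in\Omega_k$, and every minor has squared modulus $O(\rho^6)$ in the same way.

So the value of this block is at least 1 below its nominal value. The other block and the backbone do not exceed their nominal values.

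Among the outputs that leave $\Omega_k$, the links into $R_k$ have exponent $w_k+w$, and all others have exponent at most $w_k$. At most $n_0-15+n_{\rm idle}$ answer relays transmit. If $n_{\rm idle}=0$ and $\mathcal E_k$ occurs, then $R_k$ hears none of them. The outputs therefore have value at most
$$W_k-w\mathbf 1_{\mathcal E_k}+(w_k+w)\,n_{\rm idle}.$$
Substituting into (9), and using (11) and $w_k+w\le(J+1)w$, we get
$$\mathbb P_{\pi_k}(\mathcal E_k)\le\frac\gamma w+5(J+1)\gamma+o(1)\le\frac{2\gamma}w+o(1).$$

By (10), the strategy loses with probability at most $J\gamma/w+o(1)=\tau/2+o(1)$. For large $\rho$, some value of the shared variables gives a deterministic strategy that loses with probability at most $\tau$. By Lemma 5, $\mathcal M$ is solvable. ∎

### D. Uncomputability of the DMT

*Proof of Theorem 2:* Convert $\Phi$ to a bilinear system and build its network. Every step is effective. By Lemmas 6 and 7, $d(r_0)\ge1+\gamma/4$ if $\Phi$ has an integer zero, and $d(r_0)\le1$ otherwise.

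Choose an integer $d_0\ge4G/\gamma$ that clears the denominators of $r_0$ and of all exponents, and multiply all exponents by $d_0$. This amounts to replacing $\rho$ by $\rho^{d_0}$, so the new DMT at $r=d_0r_0$ is $d_0$ times the old DMT at $r_0$. This gives the two bounds.

An algorithm that approximates the DMT with error less than $G/2$ would decide whether $\Phi$ has an integer zero. By the theorem of Davis, Putnam, Robinson and Matiyasevich [10], no algorithm decides this. ∎

**Corollary 1.** Suppose that an algorithm, given a network and $r$, lists rational upper bounds on the DMT under CSIR, possibly without ever stopping. Then for every $G$ there are a network and an $r$ for which every listed bound is at least $d(r)+G$.

*Proof of Corollary 1:* Suppose that this fails for some positive integer $G$. On the instance of Theorem 2, the algorithm then lists a bound below $d_0+G$ exactly when $\Phi$ has no integer zero. Running it alongside an exhaustive search for a zero would decide whether $\Phi$ has one. ∎

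The corollary covers every computable hierarchy of refinements of the min-max-min bound of [7]. It also covers the set of all converses provable in any fixed sound formal system with mechanically checkable proofs.
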